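# A short proof that the number of genus g minimal surfaces in S³ tends to infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketover proved that the number of non-congruent embedded minimal surfaces of genus $g$ and area less than $4\pi^2$ in the round $S^3$ tends to infinity with $g$. We give a short proof. Existence comes from one application of the Simon–Smith min-max theorem to an explicit family, whose width is bounded below by Crofton's formula. The surfaces are distinguished using Hurwitz's bound on automorphism groups.

## 1. Introduction

Let $\mathcal S_g$ be the set of congruence classes of closed embedded minimal surfaces of genus $g$ in the unit sphere $S^3\subset\mathbb C^2$. Let $\mathcal N(g)\le|\mathcal S_g|$ be the number of classes with area less than $4\pi^2$, and let $\varphi$ be Euler's function.

**Theorem A.** *For every $g\ge2$,*
$$\mathcal N(g)\ \ge\ \frac{\varphi(g-1)-2}{14280}.$$
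*In particular $\mathcal N(g)\ge c\,g/\log\log g$ for some $c>0$ and all large $g$, and $|\mathcal S_g|\to\infty$.*

For coprime $p,q$ put $\zeta=e^{2\pi i/p}$ and $\xi(z,w)=(\zeta z,\zeta^qw)$. The group $G=G_{p,q}=\langle\xi\rangle$ acts freely on $S^3$, with quotient the lens space $L=L(p,q)$.

**Theorem B.** *If $q\not\equiv\pm1\pmod p$, then $L(p,q)$ contains a closed embedded orientable minimal surface of genus two. Its preimage $\Sigma_{p,q}\subset S^3$ is connected, has genus $p+1$, and has area in $[21,4\pi^2)$.*

Sections 2–5 prove both theorems. The optional Section 6 improves the count to $\varphi(g-1)/4-O(1)$ and shows that most of the surfaces are close to the doubled Clifford torus.

### Previous results

Lawson [La] showed that $\mathcal S_g\neq\emptyset$ for all $g$. I know of three proofs that $|\mathcal S_g|\to\infty$.

- Ketover [K2] gave the first. He proved Theorem B, with area in $(2\pi^2,4\pi^2)$, and obtained about $\varphi(g-1)/4$ surfaces for large $g$.
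- Karpukhin, Kusner, McGrath and Stern [KKMS] obtained $\lfloor (g-1)/4\rfloor+1$ surfaces of area less than $8\pi$, by developing an existence theory for equivariant eigenvalue-maximizing metrics.
- Kapouleas and McGrath [KM2] proved $|\mathcal S_g|\ge cg^2$, the best bound I know, using their general gluing theorem [KM1].

### What is new

The contribution here is the proof, not the growth rate. The plan of applying min-max in $L(p,q)$ to two tori joined by a neck is Ketover's. We replace its three main steps.

1. **The lower bound on the width.** In [K2] this rests on a general theorem on flipping Heegaard foliations, a Lusternik–Schnirelmann argument, a classification of minimal tori in lens spaces, and the Willmore conjecture. We use none of these. A winding number forces some surface in every competing family to satisfy two moment conditions, and Crofton's formula shows that such a surface has area greater than $21>2\pi^2$.
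2. **The upper bound on the width.** We write down a family of smooth surfaces and bound their areas by a pointwise inequality. The logarithmic cutoff is borrowed from the catenoid estimate [KMN], but that estimate is not needed.
3. **Distinctness.** In [K2] this requires classifying the limits of the surfaces as $p\to\infty$, and occupies two sections and an appendix. We replace it by a paragraph of group theory.

Forcing moment conditions by a degree argument goes back to Hersch [H]. Bounding a perimeter by the spectrum of an averaging operator is in the spirit of Ledoux [Le] and Kindler–O'Donnell [KO].

### Results used

Apart from textbook facts, we use three published theorems, all of which are also used in [K2].

**Min-max theorem** (Simon–Smith; see [CGK, Theorem 2.1], and [K1, Theorem 1.2] with the remarks following it). *Let $M$ be a closed oriented Riemannian 3-manifold, $Q$ a square, and $\{S_v\}_{v\in Q}$ a smooth family of closed embedded orientable surfaces of genus $\gamma$. Put*
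$$W=\inf_\Phi\max_{v\in Q}\operatorname{area}\Phi_v(S_v),$$
*where $\Phi$ ranges over smooth families $\Phi_v\in\mathrm{Diff}_0(M)$ with $\Phi_v=\mathrm{id}$ for $v\in\partial Q$. Suppose $W>\max_{v\in\partial Q}\operatorname{area}S_v$. Then there are disjoint closed connected embedded minimal surfaces $\Gamma_i$ and positive integers $n_i$ such that $W=\sum n_i\operatorname{area}\Gamma_i$ and*
$$\sum_{\Gamma_i\text{ orientable}}n_i\gamma_i+\sum_{\Gamma_i\text{ non-orientable}}\frac{n_i}2(\gamma_i-1)\le\gamma .\tag{1}$$
*Here $\gamma_i$ is the genus or the number of cross-caps of $\Gamma_i$. If $\Gamma_i$ is non-orientable, $n_i$ is even.*

**Frankel's theorem** [F]. *Any two closed minimal surfaces in $S^3$ intersect.*

**Brendle's theorem** [B]. *Every embedded minimal torus in $S^3$ is congruent to the Clifford torus $C=\{|z|=|w|\}$, and so has area $2\pi^2$.*

**Conventions.** In Sections 2–4 we fix coprime $p,q$ with $q\not\equiv\pm1\pmod p$; thus $p\ge5$. For a surface $S\subset S^3$, $|S|$ is its area. For a surface $S\subset L$, $|S|$ is the area of its preimage in $S^3$. Volume on $S^3$ and on $L$ is normalized to have total mass one.

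## 2. An area bound from Crofton's formula

**Lemma 1.** *Let $\Omega\subset S^3$ be an open set with smooth boundary $\Sigma$. Let $u=1$ on $\Omega$ and $u=-1$ elsewhere. If $u$ is $L^2$-orthogonal to all polynomials of degree at most two, then $|\Sigma|>21$.*

*Proof.* By Crofton's formula, a random great circle meets $\Sigma$ in $|\Sigma|/(2\pi)$ points on average. So a random geodesic arc of length $\pi/4$ meets $\Sigma$ in $|\Sigma|/(16\pi)$ points on average. The arc must meet $\Sigma$ if its endpoints $x,y$ satisfy $u(x)\ne u(y)$. Hence
$$\frac{|\Sigma|}{16\pi}\ \ge\ \mathbb P\big(u(x)\ne u(y)\big)=\frac{1-\langle u,Au\rangle}2,$$
where $Au(x)$ is the mean of $u$ over the geodesic sphere of radius $\pi/4$ about $x$.

By the Funk–Hecke formula, $A$ acts on spherical harmonics of degree $k$ as multiplication by
$$\lambda_k=\frac{\sin((k+1)\pi/4)}{(k+1)\sin(\pi/4)} .$$
We have $\lambda_k\le0$ for $3\le k\le7$, and $\lambda_k\le\sqrt2/9$ for $k\ge8$. Since $\|u\|_2=1$ and $u$ has no component of degree at most two, $\langle u,Au\rangle\le\sqrt2/9$. Therefore
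$$|\Sigma|\ge8\pi(1-\sqrt2/9)=21.18\ldots\qquad\square$$

For $G$-invariant sets the hypothesis reduces to two equations. For $\Omega\subset L$ define
$$m(\Omega)=\Big(\operatorname{vol}\Omega-\tfrac12,\ \int_\Omega(|z|^2-|w|^2)\Big)\in\mathbb R^2 .$$

**Corollary 2.** *If $\Omega\subset L$ is an open set with smooth boundary and $m(\Omega)=0$, then $|\partial\Omega|>21$.*

*Proof.* Define $u$ from the preimage of $\Omega$. The equation $m(\Omega)=0$ says that $u$ is orthogonal to $1$, $|z|^2$ and $|w|^2$. Every other monomial $P$ of degree at most two in $z,\bar z,w,\bar w$ satisfies
$$P\circ\xi=\zeta^eP,\qquad e\in\{\pm1,\ \pm q,\ \pm2,\ \pm2q,\ \pm(q+1),\ \pm(q-1)\}.\tag{2}$$
None of these exponents is $0$ modulo $p$. Since $u\circ\xi=u$, we get $\int uP=\zeta^e\int uP$, so $\int uP=0$. Now apply Lemma 1. $\square$

## 3. An explicit family of genus two surfaces

**Proposition 3.** *There is a smooth family of domains $\Omega_v\subset L$, parametrized by a square $Q$, whose boundaries $S_v$ are smooth surfaces of genus two, such that:*

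1. *$|S_v|<4\pi^2$ for all $v\in Q$;*
2. *$|S_v|<20$ for all $v\in\partial Q$;*
3. *on $\partial Q$, the map $v\mapsto m(\Omega_v)$ avoids $0$ and has nonzero winding number about $0$.*

Each domain will be the slab between two parallel tori, with one hole drilled through it.

### Slabs

Write $z=|z|e^{i\alpha}$, $w=|w|e^{i\beta}$ and $|z|^2-|w|^2=\sin t$. The round metric becomes
$$\tfrac14dt^2+|z|^2d\alpha^2+|w|^2d\beta^2 .$$
Let $T$ be the quotient of the $(\alpha,\beta)$-torus by $G$. Give it the flat metric $d\alpha^2+d\beta^2$, and let $\mu$ be its area measure normalized to mass one. Then $L\setminus\{zw=0\}=T\times(-\frac\pi2,\frac\pi2)$, with normalized volume $\frac12\cos t\,d\mu\,dt$.

The slabs $\{|t-a|<h\}$ are parametrized by the triangle
$$\Delta=\{(a,h):h\ge0,\ |a|+h\le\pi/2\}.$$
The value of $m$ on such a slab is
$$m_0(a,h)=\big(\cos a\sin h-\tfrac12,\ \tfrac14\sin2a\sin2h\big).\tag{3}$$
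The only zero of $m_0$ in $\Delta$ is the interior point $(0,\pi/6)$, and the Jacobian there is nonzero.

A graph $t=f(\alpha,\beta)$ has area element
$$\tfrac12\sqrt{\cos^2f+|w|^2f_\alpha^2+|z|^2f_\beta^2}\ d\alpha\,d\beta\ \le\ \tfrac12\sqrt{\cos^2f+|\nabla f|^2}\ d\alpha\,d\beta .$$
So for $\psi:T\to[0,1]$ and $(a,h)\in\Delta$, the union $S$ of the two graphs $t=a\pm h\psi$ over $\{\psi>0\}$ satisfies $|S|\le2\pi^2E_\psi(a,h)$, where
$$E_\psi(a,h)=\sum_\pm\int_{\{\psi>0\}}\sqrt{\cos^2(a\pm h\psi)+h^2|\nabla\psi|^2}\ d\mu .\tag{4}$$
We will also use the cruder bound
$$E_\psi(a,h)\le\sum_\pm\int_{\{\psi>0\}}\cos(a\pm h\psi)\,d\mu+2h\int|\nabla\psi|\,d\mu .\tag{5}$$

### The neck

Let $\rho$ be the distance from a fixed point of $T$. Call $\psi:T\to[0,1]$ a *neck* if it vanishes on a small disc $\{\rho\le r\}$, is smooth and positive elsewhere, and equals $\sqrt{\rho-r}$ just outside the disc.

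For a neck $\psi$, the boundary of $\{|t|<\psi\}\subset T\times\mathbb R$ consists of two one-holed tori. They join smoothly, since near the junction the boundary is given by $\rho=r+t^2$. So this boundary is a smooth surface of genus two.

**Lemma 4.** *For every $\delta>0$ there is a neck $\psi$ with $\mu\{\psi\ne1\}\le\delta$, $\int|\nabla\psi|\,d\mu\le\delta$, and $E_\psi<2$ on all of $\Delta$.*

*Proof.* For $|f|\le\pi/2$ we have $\sin^2f\ge\frac25f^2$. Together with $\sqrt{1+y}\le1+y/2$, this gives
$$\sqrt{\cos^2f+|\nabla f|^2}\le1-\tfrac15f^2+\tfrac12|\nabla f|^2.\tag{6}$$

Let $\psi_0=\ell_0(\rho)$ be the logarithmic cutoff: $\ell_0=0$ for $\rho\le\varepsilon^2$, $\ell_0=1$ for $\rho\ge\varepsilon$, and $\ell_0'=1/(\rho|\log\varepsilon|)$ in between. As $\varepsilon\to0$,
$$\int|\nabla\psi_0|^2d\mu=\frac p{2\pi|\log\varepsilon|}\to0,\qquad\int\psi_0^2\,d\mu\to1 .$$
Fix a small $\varepsilon$. Applying (6) to $f=a\pm h\psi_0$ gives, on all of $\Delta$,
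$$E_{\psi_0}(a,h)\le2\mu\{\psi_0>0\}+h^2\int\big(|\nabla\psi_0|^2-\tfrac25\psi_0^2\big)\,d\mu\le2\mu\{\psi_0>0\}<2 .$$

It remains to round the corners. Approximate $\ell_0'$ in $L^1$ by a function $\ell'\ge0$ of integral one that vanishes outside $(\varepsilon^2,\varepsilon)$, is smooth on $(\varepsilon^2,\infty)$, and equals $\frac12(\rho-\varepsilon^2)^{-1/2}$ just to the right of $\varepsilon^2$. Let $\ell$ be its primitive with $\ell(0)=0$. Then $\psi=\ell(\rho)$ is a neck with the same zero set as $\psi_0$, and it is as close to $\psi_0$ in $W^{1,1}(\mu)$ as we wish. By (4),
$$|E_\psi-E_{\psi_0}|\le\pi\|\psi-\psi_0\|_{W^{1,1}(\mu)},$$
so we can arrange that $E_\psi<2$ on $\Delta$.

Finally, $\mu\{\psi\ne1\}\le p\varepsilon^2/(4\pi)$ and $\int|\nabla\psi|\,d\mu\le p\varepsilon/(2\pi)$. Both are at most $\delta$ if $\varepsilon$ was chosen small enough. $\square$

### Proof of Proposition 3

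We first choose a small $\delta$ and a neck $\psi$ from Lemma 4, and afterwards a small $\tau>0$.

When the slab is very thin we will enlarge the hole. Choose a smooth isotopy $F_s$ of $T$, $0\le s\le1$, such that $F_0=\mathrm{id}$ and $F_1$ takes the disc $\{\psi=0\}$ to a disc of measure greater than $\frac12$. Put $\psi^s=\psi\circ F_s^{-1}$. By compactness,
$$b:=\max_s\mu\{\psi^s>0\}<1,\qquad K:=\sup_s\int|\nabla\psi^s|\,d\mu<\infty .$$

Let $s(h)\in[0,1]$ be smooth, with $s(\tau)=1$ and $s(h)=0$ for $h\ge2\tau$. The trapezoid
$$Q=\{(a,h):\ \tau\le h\le\tfrac\pi2-2\tau,\ \ |a|+h\le\tfrac\pi2-\tau\}\subset\Delta$$
is diffeomorphic to a square. For $(a,h)\in Q$ define
$$\Omega_{a,h}=\{(\theta,t)\in T\times(-\tfrac\pi2,\tfrac\pi2):\ |t-a|<h\,\psi^{s(h)}(\theta)\}.$$
This is the image of the fixed domain $\{|t|<\psi\}$ under $(\theta,t)\mapsto(F_{s(h)}(\theta),\,a+ht)$. So the boundaries $S_{a,h}$ form a smooth family of embedded genus two surfaces. Write $E=E_{\psi^{s(h)}}(a,h)$, so that $|S_{a,h}|\le2\pi^2E$.

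*Proof of 1.* If $h\ge2\tau$, then $E<2$ by Lemma 4. If $h\le2\tau$, then (5) gives $E\le2b+4\tau K$, which is less than $2$ for small $\tau$.

*Proof of 2.* Let $(a,h)\in\partial Q$. We apply (5) in three cases.

- If $h=\tau$, the hole has measure greater than $\frac12$, so $E\le1+2\tau K$.
- If $\tau<h\le2\tau$, then $|a|-h\ge\frac\pi2-5\tau$. Both cosines are at most $5\tau$, so $E\le10\tau+4\tau K$.
- If $h>2\tau$, then $|a|+h\ge\frac\pi2-2\tau$. On $\{\psi=1\}$ one of the two cosines is at most $2\tau$, so $E\le1+2\tau+\delta+\pi\delta$.

For small $\delta$ and $\tau$ we get $E\le1.01$ in every case, and $2\pi^2\cdot1.01<20$.

*Proof of 3.* By (3), for all small $\tau$ the map $m_0|_{\partial Q}$ has winding number $\pm1$, and $|m_0|\ge\kappa$ on $\partial Q$ for an absolute constant $\kappa>0$.

The domain $\Omega_{a,h}$ lies in the slab $\{|t-a|<h\}$. Its complement in the slab has volume at most $\delta$ if $h\ge2\tau$. If $h\le2\tau$, the whole slab has volume at most $2\tau$. So for small $\delta$ and $\tau$,
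$$|m(\Omega_{a,h})-m_0(a,h)|\le2\max(\delta,2\tau)<\kappa .$$
The two maps are therefore homotopic as maps $\partial Q\to\mathbb R^2\setminus\{0\}$. $\square$

## 4. Proof of Theorem B

**The width.** Take the family of Proposition 3, and let $\Phi$ be as in the min-max theorem. The continuous map $v\mapsto m(\Phi_v(\Omega_v))$ has nonzero winding number on $\partial Q$, so it vanishes at some $v\in Q$. For that $v$, Corollary 2 gives $|\Phi_v(S_v)|>21$. Measuring areas in $S^3$, we conclude that
$$\max_{v\in\partial Q}|S_v|<20<21\le W\le\max_{v\in Q}|S_v|<4\pi^2 .$$

So the min-max theorem applies. The preimage $\Sigma\subset S^3$ of $\bigcup\Gamma_i$ is connected by Frankel's theorem. Hence there is just one surface $\Gamma$, with some multiplicity $n$, and
$$2\pi^2<21\le n|\Sigma|<4\pi^2.\tag{7}$$

**The topology.** Since $p\chi(\Gamma)=\chi(\Sigma)\le2$ and $p\ge5$, we have $\chi(\Gamma)\le0$. If $\chi(\Gamma)=0$, then $\Sigma$ is a torus, so $|\Sigma|=2\pi^2$ by Brendle's theorem. This contradicts (7). Thus $\chi(\Gamma)<0$, and (1) leaves two possibilities:

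- $\Gamma$ is orientable of genus two, and $n=1$;
- $\Gamma$ has three cross-caps, and $n=2$.

In the first case $\chi(\Sigma)=-2p$, and the theorem follows from (7). It remains to exclude the second.

In the second case $\xi$ reverses the orientation of $\Sigma$, so $p$ is even. Since $\xi$ preserves the orientation of $S^3$, it exchanges the two sides of $\Sigma$. The function $u$ equal to $\pm1$ on the two sides therefore satisfies $u\circ\xi=-u$.

Write $\pi_1\Gamma=\langle c_1,c_2,c_3\mid c_1^2c_2^2c_3^2\rangle$, where the loops $c_i$ reverse orientation. The covering $\Sigma\to\Gamma$ gives a homomorphism $\pi_1\Gamma\to G$ sending each $c_i$ to some $\xi^{j_i}$ with $j_i$ odd. The relation gives $p\mid2(j_1+j_2+j_3)$, so $p/2$ is odd.

Each exponent in (2) is either even or coprime to $p$, while $p/2$ is neither. Hence every monomial $P$ of degree at most two satisfies $P\circ\xi=\zeta^eP$ with $\zeta^e\ne-1$. From $\int uP=-\zeta^e\int uP$ we get $\int uP=0$. Lemma 1 now gives $n|\Sigma|>42>4\pi^2$, contradicting (7). $\square$

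## 5. Proof of Theorem A

Put $p=g-1$. We may assume $\varphi(p)>2$. For each of the $\varphi(p)-2$ units $q\not\equiv\pm1\pmod p$, fix a surface $\Sigma_{p,q}$ from Theorem B. It has genus $g$ and area less than $4\pi^2$, and $G_{p,q}$ preserves its orientation. It suffices to show that each congruence class contains at most $14280$ of these surfaces.

Suppose $\Sigma:=\Sigma_{p,q}=R(\Sigma_{p,q'})$ with $R\in O(4)$. Put $G=G_{p,q}=\langle\xi\rangle$ and $G'=RG_{p,q'}R^{-1}$. Both lie in the group $H\subset O(4)$ of isometries that preserve $\Sigma$ and its orientation. Since $\Sigma$ spans $\mathbb R^4$, $H$ acts faithfully on $\Sigma$ by conformal automorphisms. Hurwitz's bound gives $|H|\le84(g-1)=84p$, so
$$k:=[G:G\cap G']=\frac{|GG'|}{|G'|}\le\frac{|H|}p\le84 .$$

The element $\xi^k$ has eigenvalues $\omega^{\pm1},\omega^{\pm q}$, where $\omega=\zeta^k$ has order $p/k$. It also lies in $G'$, so its eigenvalues have the form $\eta^{\pm1},\eta^{\pm q'}$. Thus $\eta=\omega^{\pm1}$ or $\eta=\omega^{\pm q}$, and comparing the remaining pair of eigenvalues gives
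$$q'\equiv\pm q\quad\text{or}\quad q'\equiv\pm q^{-1}\pmod{p/k}.\tag{8}$$
For given $q$ and $k$, this leaves at most $4k$ residues $q'$ modulo $p$. In total there are at most $4(1+2+\dots+84)=14280$. $\square$

## 6. Supplement: doublings and the constant 1/4

Theorem A is now proved. This section shows that the shorter argument also recovers Ketover's count, up to an additive constant, and the typical shape of the surfaces. It uses standard facts about varifolds [S].

Call $(p,q)$ *$N$-generic* if $j+lq\not\equiv0\pmod p$ for all integers $j,l$ with $0<\max(|j|,|l|)\le N$. For $p>N$, each pair $(j,l)$ excludes at most $N$ residues $q$. So all but at most $N(2N+1)^2$ residues are $N$-generic.

**Proposition 5.**

(a) *If $(p_i,q_i)$ is $N_i$-generic and $N_i\to\infty$, then $\Sigma_{p_i,q_i}$ converges to $2C$ as a varifold, and to $C$ in Hausdorff distance.*

(b) *There is an absolute constant $c_0$ such that $\mathcal N(g)\ge\varphi(g-1)/4-c_0$ for all $g\ge2$.*

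*Proof.* (a) Let $\mathbb T\subset U(2)$ be the group of diagonal matrices. Each nontrivial character of $\mathbb T$ is nontrivial on $G_{p_i,q_i}$ for large $i$. By Weyl's criterion, these groups become dense in $\mathbb T$.

Any subsequential varifold limit $V$ of the surfaces is therefore $\mathbb T$-invariant. It is stationary and integral, with mass in $[21,4\pi^2]$. By the monotonicity formula, its support has finite area and is the Hausdorff limit of the surfaces. In particular the support is connected.

A connected $\mathbb T$-invariant set that contains two orbits contains all the tori between them. So the support is a single torus $\{t=\text{const}\}$. By the constancy theorem, $V$ is an integer multiple of this torus. The torus is then minimal, so it equals $C$, and the mass bounds give $V=2C$.

(b) By (a), we can fix $N\ge168$ so that $\Sigma_{p,q}$ is disjoint from $\{zw=0\}$ whenever $(p,q)$ is $N$-generic. Take such a pair in the argument of Section 5.

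Since $2k\le N$, the four eigenvalues of $\xi^k$ are distinct, so its centralizer in $O(4)$ is $\mathbb T$. The group $G'$ is abelian and contains $\xi^k$, so $G'\subset\mathbb T$.

Now $\mathbb T$ acts freely off $\{zw=0\}$. Hence $GG'$ is a group acting freely on $\Sigma$ and preserving its orientation, so its order divides $-\chi(\Sigma)/2=p$. Thus $G'=G$ and $k=1$. By (8), each congruence class contains $\Sigma_{p,q}$ for at most four $N$-generic residues $q$. This proves (b), with $c_0=N(2N+1)^2/4$. $\square$
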